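\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\ba}{\bar{A}}
\newcommand{\fc}{\mathfrak{C}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}

\begin{document}

\title{Tensor models of gravitational Lorentz symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When a tensor field breaks Lorentz symmetry spontaneously, its fluctuations mix with those of the metric. The formalism of Bailey and Kosteleck\'y applies if these fluctuations can be eliminated in favour of a local equation for the metric. Seifert asked which vector models allow this, and found a two-parameter class with ``pseudo-Maxwell'' kinetic terms. We answer the question for any collection of tensor fields whose massless fluctuations have positive kinetic energy and non-negative gradient energy. The elimination is possible if and only if the Nambu-Goldstone modes enter the quadratic action through one Maxwell and one Kalb-Ramond field strength. At most three of these modes can then propagate, and at least one has zero speed. Of the twenty couplings linear in the Riemann tensor, exactly seven can be added at first order. For a single vector field we obtain necessary and sufficient conditions with no assumption about the energy. These enlarge the two-parameter class to a five-parameter one, for which we give the error of the formalism in closed form.
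\end{abstract}

\maketitle

\section{Introduction}

The energies at which gravity is expected to become quantum-mechanical lie far beyond direct experiment. Much effort has therefore gone into precision tests of symmetries that an underlying theory might break, and Lorentz symmetry is a leading candidate. It is broken spontaneously whenever a potential drives a tensor field to a non-zero value in the vacuum \cite{KS,Kosgrav}. The field then has Nambu-Goldstone (NG) modes, which generally mix with the metric \cite{BlK}.

Gravitational tests of this idea are usually interpreted in the formalism of Bailey and Kosteleck\'y \cite{BK}. There the fluctuations of the tensor field are assumed to be removable from the linearized Einstein equation, which becomes
\begin{multline}
\label{BKeq}
\delta G_{ab}=\kappa T_{ab}+\bar u\,\delta G_{ab}+\eta_{ab}\bar s^{cd}\delta R_{cd}\\
-2\bar s^c{}_{(a}\delta R_{b)c}+\tfrac12\bar s_{ab}\delta R+\bar s^{cd}\delta R_{acdb}.
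\end{multline}
Here $\kappa=8\pi G$, $T_{ab}$ is the stress-energy of ordinary matter, and $\bar u$ and the trace-free tensor $\bar s^{ab}$ are constants. Experiments bound $\bar s^{ab}$. To apply these bounds to a particular action, one must know whether that action leads to \eqref{BKeq}.

The closest earlier work is Seifert's survey of this question for a single vector field \cite{Seifert}. Working to first order in a curvature coupling $\xi$, he found that a two-parameter class of ``pseudo-Maxwell'' kinetic terms leads to \eqref{BKeq} under suitable boundary conditions. He concluded that other kinetic terms do not, and left open how small $\xi$ must be. Particular antisymmetric-tensor models have since been studied \cite{ABK,Hernaski,Potting}. The gauge-invariant operators that can act on the metric alone have been classified \cite{KM}, and nonlinear extensions of \eqref{BKeq} have been proposed \cite{Seifertboot,Bailey21}. The Maxwell-type ``bumblebee'' model has been examined in detail, with regard to its wave polarizations \cite{Liang}, its post-Newtonian limit \cite{ZhuLi} and its stability \cite{BPW}. We know of no work that determines which actions lead to \eqref{BKeq} for general tensor fields.

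That determination is the subject of this paper. Section \ref{formalsec} describes the actions, makes the elimination of the fluctuations precise, and introduces a class of kinetic terms that we call ``Maxwell--Kalb-Ramond.'' Section \ref{tensorsec} shows that under an energy condition these are the only possible kinetic terms, for any number of fields of any rank, and then finds the curvature couplings that may accompany them. Section \ref{vectorsec} drops the energy condition for a single vector field and completes the survey of \cite{Seifert}. Section \ref{discsec} discusses the results and their limits.

Our signs follow Wald \cite{Wald}, and the speed of light is set to one. Indices $i,j,\dots$ are spatial, and $\simeq$ denotes equality up to a total divergence.

\section{Equations of Motion and Formalism}
\label{formalsec}

\subsection{Actions for Lorentz-breaking tensor fields}

Let $\Phi$ be a finite collection of tensor fields. We consider actions $\int\dif^4x\sqrt{-g}\,(\mathcal L+2\kappa\mathcal L_\text{mat})$ with
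\begin{equation}
\label{action}
\mathcal L=\mathcal C^{abcd}R_{abcd}+\mathcal K[\nabla\Phi,\nabla\Phi]-V .
\end{equation}
The tensor $\mathcal C$, the bilinear form $\mathcal K$ and the potential $V$ are arbitrary covariant functions of $\Phi$ and the metric. The Einstein-Hilbert term is part of $\mathcal C$. Ordinary matter couples only to the metric. The background is flat, with a constant $\Phi=\bar\Phi$ at which $V$ and its gradient vanish.

Write $g_{ab}=\eta_{ab}+h_{ab}$, and let $\varphi$ be the perturbation of the components of $\Phi$ in the orthonormal coframe $\delta^a{}_b+\frac12h^a{}_b+\cdots$. The quadratic Lagrangian $L$ is invariant, up to a divergence, under
\begin{equation}
\label{gauge}
\delta h_{ab}=2\partial_{(a}\zeta_{b)},\qquad
\delta\varphi=\Lambda(\partial_{[a}\zeta_{b]}).
\end{equation}
Here $\Lambda(\vartheta)$ is the change in $\bar\Phi$ under an infinitesimal Lorentz transformation $\vartheta_{ab}$. For a vector, $\Lambda(\vartheta)_a=\vartheta_{ab}\ba^b$. Lorentz symmetry is broken when $\Lambda\neq0$, which we assume.

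We call the fluctuations in the kernel of the Hessian of $V$ \emph{light}. They can be written as
\begin{equation}
\varphi=\Lambda(\vartheta)+\phi,\qquad\delta\vartheta_{ab}=\partial_{[a}\zeta_{b]} .
\end{equation}
The field $\vartheta_{ab}$ contains the NG modes, and its components along unbroken generators drop out of $L$. The gauge-invariant fields $\phi$ describe any other flat directions of $V$. The \emph{light theory} is obtained by setting all remaining fluctuations to zero. Every term in its Lagrangian has exactly two derivatives. It is the exact linearized theory if the potential is replaced by Lagrange-multiplier constraints, and it is the long-wavelength limit otherwise.

\subsection{Bailey-Kosteleck\'y formalism}
\label{BKsec}

For plane waves with momentum $p_a=(\omega,\vec k)$, the Lagrangian $L$ defines a real symmetric matrix $M(p)$. Two Lagrangians have the same matrix exactly when they differ by a divergence. In block form, the field equations are
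\begin{equation}
\label{blocks}
\sC h+\sB^T\varphi=-\tfrac12\kappa T,\qquad\sB h+\sD\varphi=0 .
\end{equation}
Wherever $\sD$ is invertible they give
\begin{gather}
\varphi=\sN h,\qquad\sN=-\sD^{-1}\sB,\\
\sS h=-\tfrac12\kappa T,\qquad\sS=\sC-\sB^T\sD^{-1}\sB .
\end{gather}
We call $\sN h$ the \emph{induced field}. As a quadratic form in $h$, the operator $\sS$ is $L$ evaluated on the induced field. Gauge invariance implies that $\sS$ annihilates pure-gauge metrics, and that
\begin{equation}
\label{Ward}
\sN(p)\,[2p_{(a}\zeta_{b)}]=\Lambda(p_{[a}\zeta_{b]}) .
\end{equation}

Let $\mathcal G_{acbd}$ be the double dual of $\delta R_{acbd}$, with its sign fixed by $\eta^{cd}\mathcal G_{acbd}=\delta G_{ab}$. Equation \eqref{BKeq} follows from the Lagrangian
\begin{equation}
\label{Lsigma}
L_\sigma=-\tfrac12h^{ab}\sigma^{cd}\mathcal G_{acbd},\quad
\sigma^{ab}=(1-\bar u)\eta^{ab}-\bar s^{ab},
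\end{equation}
whose matrix we denote by $\sS_\sigma$. We will use the following result of Kosteleck\'y and Mewes \cite{KM}: every gauge-invariant quadratic Lagrangian for $h_{ab}$ with constant coefficients and two derivatives equals $L_\sigma$, up to a divergence, for a unique constant symmetric $\sigma^{ab}$.

We can now state our conditions on a model.
\begin{enumerate}
\item \textit{The model is regular.} By this we mean that $\det\sD(p)$ is not identically zero, so that the induced field exists for generic $p$.

\item \textit{The model is reducible.} By this we mean that $\sS=\sS_\sigma$ for some $\sigma^{ab}$. This is the precise sense in which a model obeys \eqref{BKeq}. A derivation of \eqref{BKeq} may use boundary conditions to discard solutions of homogeneous equations, as in \cite{Seifert}. The momenta of such solutions lie on a hypersurface, so waves of generic momentum must obey \eqref{BKeq} outright. Every $h$ occurs in such a wave for some conserved source, and hence $\sS=\sS_\sigma$.

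\item \textit{The light fields have non-negative energy.} On the flat metric, the matrix of the light theory is
\begin{equation}
\label{Dform}
\sD=\omega^2\sK+2\omega\sJ(\vec k)-\sW(\vec k),
\end{equation}
with $\sK$, $\sJ$ and $\sW$ symmetric and of degrees zero, one and two in $\vec k$. The energy of a mode is $\dot\varphi^\dagger\sK\dot\varphi+\varphi^\dagger\sW\varphi$. We require that in some inertial frame
\begin{equation}
\label{energy}
\sK>0,\qquad\sW(\vec k)\geq0\quad\text{for all }\vec k .
\end{equation}
This makes the light theory regular. It is imposed only in Section \ref{tensorsec}.
\end{enumerate}

Suppose that the light theory is regular. Eliminating the heavy fields changes its matrix only at order $p^4$, so the full $\sS$ agrees with that of the light theory at order $p^2$. A model can therefore be reducible only if its light theory is. Conversely, a reducible light theory gives \eqref{BKeq} up to corrections suppressed by the heavy masses. In the light theory $\sS$ is homogeneous of degree two, so by \cite{KM} it is reducible exactly when $\sS$ is a polynomial in $p$.

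The formalism of \cite{BK} retains only the first order in Lorentz violation. Accordingly, let $M=M^{(0)}+\xi M^{(1)}$, with $M^{(0)}$ regular and with the potential held fixed. The shift $\varphi\to\varphi+\sN^{(0)}h$ gives the exact identity
\begin{equation}
\label{firstorder}
\sS=\sS^{(0)}+\xi\sS^{(1)}-\xi^2\mathsf X^T\sD^{-1}\mathsf X ,
\end{equation}
where $\mathsf X=\sB^{(1)}+\sD^{(1)}\sN^{(0)}$ and $\sS^{(1)}$ is $L^{(1)}$ evaluated on $\varphi=\sN^{(0)}h$. We call the family \emph{reducible through first order} if both $\sS^{(0)}$ and $\sS^{(1)}$ have the form $\sS_\sigma$.

\subsection{``Maxwell--Kalb-Ramond'' kinetic terms}
\label{MKRsec}

The linearized covariant derivative of the light fields is $\Lambda(\Omega_c)+\partial_c\phi$, where
\begin{equation}
\Omega_{cab}=\partial_c\vartheta_{ab}-\partial_{[a}h_{b]c}
\end{equation}
is the gauge-invariant spin connection of the frame that the NG modes define \cite{ADP}. Fix an inertial frame, and define a one-form $\sa$ and a two-form $\sbb$ by
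\begin{equation}
\label{potentials}
\begin{aligned}
\sa_0&=\tfrac12h_{00}, & \sa_i&=\tfrac12h_{0i}+\vartheta_{i0},\\
\sbb_{0i}&=h_{0i}, & \sbb_{ij}&=2\vartheta_{ij}.
\end{aligned}
\end{equation}
The sixteen variables $(\sa,\sbb,h_{ij})$ are equivalent to $(h_{ab},\vartheta_{ab})$. Under \eqref{gauge}, $\sa$ changes by $\dif\zeta_0$, and $\sbb$ changes by the exterior derivative of the one-form $(-\zeta_0,\zeta_i)$. The field strengths $F=\dif\sa$ and $H=\dif\sbb$ are thus gauge invariant. Their components are
\begin{equation}
\label{FH}
\begin{aligned}
F_{0i}&=\Omega_{0i0}, & F_{ij}&=2\Omega_{[ij]0},\\
H_{0ij}&=2\Omega_{0ij}, & H_{ijk}&=6\Omega_{[ijk]} .
\end{aligned}
\end{equation}
We call a light theory \emph{Maxwell--Kalb-Ramond} if
\begin{equation}
\label{MKR}
L\simeq L_\sigma+\chi(F,H,\dif\phi),
\end{equation}
where $\chi$ is a quadratic form with constant coefficients. Only ten of the twenty-four components of $\Omega_{cab}$ may appear in $\chi$.\footnote{A related decoupling, of a Kalb-Ramond field made from all six components of $\vartheta_{ab}$, is familiar from one-parameter teleparallel gravity \cite{HS,BJD}. The quadratic action of that theory is Lorentz invariant, and it is not regular in our sense.}

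Such a theory obeys \eqref{BKeq} under simple initial conditions. Let $\mathcal J^a$ and $\mathcal J^{ab}$ be the variational derivatives of $\int\chi$ with respect to $\sa_a$ and $\sbb_{ab}$. Both are identically conserved. The equations for $\vartheta_{ab}$ are $\mathcal J^i=\mathcal J^{ij}=0$, and so
\begin{equation}
\label{Gauss}
\partial_0\mathcal J^0=0,\qquad\partial_0\mathcal J^{0i}=0 .
\end{equation}
By \eqref{potentials}, the metric equation differs from \eqref{BKeq} only by terms proportional to these currents. If $\mathcal J^0$ and $\mathcal J^{0i}$ vanish at one instant, then \eqref{BKeq} holds exactly at all times, whatever the source. These four Gauss constraints generalize the massive-mode condition of \cite{Seifert}. They hold automatically for waves with $\omega\neq0$, so every regular Maxwell--Kalb-Ramond theory is reducible.

\section{Conditions on Tensor Dynamics}
\label{tensorsec}

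Throughout this section we work with the light theory, in a frame in which \eqref{energy} holds.

\subsection{Exact reducibility}

\subsubsection{A sum rule}

Since $\sK$ is invertible, the induced field has a convergent expansion at large $\omega$ and fixed $\vec k$,
\begin{equation}
\sN=\sum_{m\geq0}\sN_m(\vec k)\,\omega^{-m},
\end{equation}
where $\sN_m$ is a homogeneous polynomial of degree $m$. The constant $\sN_0$ can be absorbed by an algebraic shift of $\varphi$, which changes neither $\sD$ nor $\sS$. After this shift $\sB=\omega\sB_1+\sB_0$, and the equation $\sD\sN=-\sB$ becomes
\begin{subequations}
\begin{gather}
\sB_1=-\sK\sN_1,\qquad\sB_0=-\sK\sN_2-2\sJ\sN_1,\\
\sK\sN_{m+2}+2\sJ\sN_{m+1}=\sW\sN_m\quad(m\geq1).\label{recur}
\end{gather}
\end{subequations}
Let $\sS_{-m}$ be the coefficient of $\omega^{-m}$ in $\sS=\sC+\sB^T\sN$. Then $\sS_{-1}=\sB_1^T\sN_2+\sB_0^T\sN_1$ and $\sS_{-2}=\sB_1^T\sN_3+\sB_0^T\sN_2$. Substituting for $\sB_1$ and $\sB_0$, and using \eqref{recur} with $m=1$, we find
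\begin{align}
\sS_{-1}&=-\sN_1^T\sK\sN_2-\sN_2^T\sK\sN_1-2\sN_1^T\sJ\sN_1,\label{Sm1}\\
\sS_{-2}&=-\sN_2^T\sK\sN_2-\sN_1^T\sW\sN_1.\label{sumrule}
\end{align}
By \eqref{energy}, the two terms in the sum rule \eqref{sumrule} cannot cancel.

\subsubsection{The form of the action}

Now suppose that the theory is reducible. Then $\sS_{-1}$ and $\sS_{-2}$ vanish, and so
\begin{equation}
\label{vanish}
\sN_2=0,\qquad\sW\sN_1=0,\qquad\sN_1^T\sJ\sN_1=0 .
\end{equation}
Equation \eqref{recur} then gives $\sN_m=0$ for all $m\geq2$. Undoing the shift, we conclude that $\omega\sN(p)=\omega\sN_0+\sN_1(\vec k)$ is \emph{linear} in $p$.

Gauge invariance fixes this linear operator. The map $h\mapsto\Lambda(p_{[a}h_{b]0})$ is also linear in $p$, and by \eqref{Ward} it agrees with $\omega\sN$ on pure-gauge metrics. Each component of their difference has the form $X^{cab}p_ch_{ab}$, with $X^{cab}$ symmetric in $a$ and $b$. It vanishes on $h_{ab}=p_{(a}\zeta_{b)}$ only if $X^{cab}$ is also antisymmetric in $c$ and $a$, and a tensor with both symmetries is zero. Therefore
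\begin{equation}
\label{parallel}
\sN h=\Lambda(p_{[a}h_{b]0})/\omega .
\end{equation}
This is the solution of $\Omega_{0ab}=0$ and $\phi=0$. In other words, the vacuum value of $\Phi$ is parallel-transported along the time direction of our frame.

Consider next the Lagrangian $L'=L-L_\sigma$, as a function of $(\sa,\sbb,h_{ij},\phi)$. Since $\sS=\sS_\sigma$, its matrix annihilates every configuration $(h,\sN h)$. By \eqref{FH} and \eqref{parallel}, for $\omega\neq0$ these include every configuration with $F=H=\phi=0$. Three such families are:
\begin{enumerate}
\item[(i)] $h_{ij}$ arbitrary, with all other variables zero;
\item[(ii)] $\sa=\dif\lambda$, with all other variables zero;
\item[(iii)] $\sbb=\dif\lambda'$, with all other variables zero.
\end{enumerate}
By continuity, the matrix annihilates these for all $p$. The first family shows that $L'$ is independent of $h_{ij}$, up to a divergence. The other two show that it has separate Maxwell and Kalb-Ramond gauge invariances. By Appendix \ref{formapp}, a two-derivative quadratic Lagrangian with these invariances is equivalent to a quadratic form in $F$, $H$ and $\dif\phi$. The converse was shown in Section \ref{MKRsec}, so we have the following.

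\medskip
\noindent\textbf{Result 1.} \textit{For any collection of tensor fields and any pattern of Lorentz symmetry breaking, a light theory satisfying \eqref{energy} is reducible if and only if it has the Maxwell--Kalb-Ramond form \eqref{MKR} in the frame of \eqref{energy}.}
\medskip

For a single timelike vector at rest in this frame, rotations are unbroken and $L$ does not involve $\vartheta_{ij}$. Kalb-Ramond invariance then removes $\sbb$ altogether. Isotropy leaves only $F_{0i}F_{0i}$ and $F_{ij}F_{ij}$, up to a divergence, and these are the two pseudo-Maxwell terms of \cite{Seifert}.

\subsubsection{Consequences for the spectrum}

Let $k_a=(0,\vec k)$. By \eqref{parallel}, the image of $\sN_1(\vec k)$ is
\begin{equation}
Z_{\vec k}=\{\Lambda(k_{[a}\zeta_{b]})\},
\end{equation}
with $\zeta_b$ arbitrary. As $\vec k$ varies, the bivectors $k_{[a}\zeta_{b]}$ span the whole Lorentz algebra, so $Z_{\vec k}\neq0$ for generic $\vec k$. For fixed $\vec k\ne0$ they span three of its six dimensions, so $Z_{\vec k}$ has codimension at most three in the space of NG modes.

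According to \eqref{vanish}, $\sW$ annihilates $Z_{\vec k}$, and $\sJ$ vanishes when both of its arguments lie in $Z_{\vec k}$. The corresponding rows and columns of $\sD$ are then divisible by $\omega$, and their intersection is divisible by $\omega^2$. Hence $\det\sD$ is divisible by $\omega^{2\dim Z_{\vec k}}$. \textit{In a reducible theory satisfying \eqref{energy}, at least one NG mode has zero speed, and at most three can propagate} (in addition to any modes supplied by $\phi$). In particular, no theory whose light fields have strictly positive energy is reducible.

The sum rule also measures the failure of reducibility. Let $\tau_a=\delta^0_a$, and put $\zeta_a=\tau_a$ in \eqref{Ward}. The terms of order $\omega$ and of order one together give
\begin{equation}
\sN_1[\tau_a\tau_b]=\Lambda(k_{[a}\tau_{b]})\equiv v .
\end{equation}
The fluctuation $v$ is a boost of the vacuum along $\vec k$. For every theory satisfying \eqref{energy}, reducible or not, it follows that
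\begin{equation}
\label{bound}
-\sS_{-2}[\tau\tau,\tau\tau]\geq v^T\sW v .
\end{equation}
Any stiffness of this mode thus produces a nonlocal term in the equation for $h_{00}$, which no choice of the other couplings can cancel.

\subsection{Adding curvature couplings}

\subsubsection{General case}

We now add a small term $\xi L^{(1)}$ to a theory $L^{(0)}$ that satisfies \eqref{energy}. Reducibility through first order requires $L^{(0)}$ to be Maxwell--Kalb-Ramond, with induced field \eqref{parallel}. For $\omega\neq0$, any metric perturbation is gauge equivalent to one with $h_{0a}=0$, and for these the induced field vanishes. Since $\sS^{(1)}$ is gauge invariant, the remaining condition is that for some $\sigma^{(1)}$,
\begin{equation}
\label{synch}
L^{(1)}\simeq L_{\sigma^{(1)}}\quad\text{when }\varphi=0\text{ and }h_{0a}=0 .
\end{equation}
This is a finite set of linear equations for the coefficients of $L^{(1)}$.

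\subsubsection{Couplings to the Riemann tensor}

In the action of \cite{BK}, the small term is a pure curvature coupling,
\begin{equation}
\label{ust}
\mathcal L^{(1)}=\mathcal Q^{abcd}R_{abcd}=-uR+s^{ab}R^T_{ab}+t^{abcd}C_{abcd},
\end{equation}
where $R^T_{ab}$ is the trace-free Ricci tensor and $C_{abcd}$ is the Weyl tensor. The tensor $\mathcal Q(\Phi)$ has the algebraic symmetries of the Riemann tensor, so its vacuum value $\bar{\mathcal Q}$ has twenty components. We now find the values that are allowed.

At quadratic order, $\varphi$ enters \eqref{ust} only through $\delta\mathcal Q^{abcd}\delta R_{abcd}$. On the induced field, covariance gives $\delta\mathcal Q=\vartheta\cdot\bar{\mathcal Q}$, the action on $\bar{\mathcal Q}$ of the generator $\vartheta_{ab}=p_{[a}h_{b]0}/\omega$. Thus $\sS^{(1)}$ is a polynomial only if
\begin{equation}
\label{residue}
\bigl((k_{[e}h_{f]0})\cdot\bar{\mathcal Q}\bigr)^{abcd}\,\delta R_{abcd}=0\quad\text{at }\omega=0 .
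\end{equation}
Take $\vec k$ along the third axis, and let the only non-zero components of $h$ be $h_{0c}$ and $h_{11}$. The curvature due to $h_{11}$ has just one independent component, $\delta R_{3131}$. The part of \eqref{residue} that is bilinear in $h_{0c}$ and $h_{11}$ is then a non-zero multiple of
\begin{equation}
h_{11}\bigl(h_{00}\bar{\mathcal Q}^{3101}+h_{02}\bar{\mathcal Q}^{3121}\bigr).
\end{equation}
Both $\bar{\mathcal Q}^{3101}$ and $\bar{\mathcal Q}^{3121}$ must therefore vanish, for every choice of orthonormal spatial axes.

Write $\bar{\mathcal Q}^{ijkl}=\epsilon^{ijm}\epsilon^{kln}P_{mn}$ and $\bar{\mathcal Q}^{ij0l}=\epsilon^{ijm}P'_{ml}$. We have shown that $P$ and $P'$ have no off-diagonal entries in any orthonormal basis, so both are multiples of the identity. The cyclic identity makes $P'$ trace-free, and hence zero. The components $\bar{\mathcal Q}^{0i0j}$ remain unconstrained. It follows that
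\begin{equation}
\label{seven}
\bar{\mathcal Q}^{abcd}R_{abcd}=\alpha R+U^{ij}R_{0i0j}
\end{equation}
for a constant $\alpha$ and a symmetric $U^{ij}$.

To see that \eqref{seven} is also sufficient, we check \eqref{synch}. The first term gives $\sigma^{(1)}=\alpha\eta$. For the second, set $h_{0a}=0$ and $K_{ij}=\frac12\dot h_{ij}$. In a parallel-transported frame, $R_{0i0j}=-\dot K_{ij}-K_{il}K_{lj}$, with $K_{ij}$ extended to the exact extrinsic curvature. This frame differs from ours by a rotation of second order, which does not affect the quadratic action. Since $\partial_0\sqrt{-g}=K\sqrt{-g}$, where $K=K_{ll}$, we obtain
\begin{align}
\sqrt{-g}\,U^{ij}R_{0i0j}&\simeq U^{ij}(KK_{ij}-K_{il}K_{lj})\notag\\
&=(U^{ll}\delta^{ij}-U^{ij})(\operatorname{cof}K)_{ij}.
\end{align}
The last step is the Cayley-Hamilton identity for the cofactor matrix $(\operatorname{cof}K)_{ij}=\frac12\epsilon_{ikm}\epsilon_{jln}K_{kl}K_{mn}$.

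On the other hand, $\mathcal G_{ikjl}=\epsilon_{ikm}\epsilon_{jln}\delta R_{0m0n}$, and $\delta R_{0m0n}=-\dot K_{mn}$ in this gauge. For purely spatial $\sigma^{ab}$ we therefore have $L_\sigma\simeq-2\sigma^{ij}(\operatorname{cof}K)_{ij}$. Comparing the two expressions verifies \eqref{synch}.

\medskip
\noindent\textbf{Result 2.} \textit{Let $L^{(0)}$ satisfy \eqref{energy}. The family $L^{(0)}+\xi L^{(1)}$ is reducible through first order if and only if $L^{(0)}$ is Maxwell--Kalb-Ramond and \eqref{synch} holds. For the coupling \eqref{ust}, condition \eqref{synch} holds exactly on the seven-dimensional space \eqref{seven}, and then}
\begin{equation}
\label{sigmaone}
\sigma^{(1)ab}=\alpha\eta^{ab}+\tfrac12\delta^a_i\delta^b_j\,(U^{ij}-U^{ll}\delta^{ij}).
\end{equation}

The trace-free part of $U^{ij}$ couples to $C_{0i0j}-\frac12R_{ij}$. An anisotropic $\bar s^{ij}$ must therefore be accompanied by a definite Weyl coupling $\bar t^{abcd}$, even though $\bar t^{abcd}$ does not appear in \eqref{BKeq}. A Weyl coupling by itself is never allowed. Without a Weyl coupling, $U^{ij}$ must be isotropic. In all cases $\bar s^{0i}=0$ in the frame of \eqref{energy}.

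The choice $U^{ij}=\delta^{ij}$ and $\alpha=0$ is the bumblebee coupling $A^aA^bR_{ab}$ for a unit timelike vector. Equation \eqref{sigmaone} then gives $\bar s^{ab}=\xi(\ba^a\ba^b-\frac14\eta^{ab}\ba^2)$ and $\bar u=-\frac34\xi\ba^2$, in agreement with \cite{Seifert}.

All seven couplings occur in covariant models. Let $\Phi$ consist of four vector fields constrained to form an orthonormal frame. Then $\Omega_{cab}$ is the linearization of the frame's rotation coefficients, and \eqref{FH} defines $F$ and $H$ covariantly. The Lagrangian
\begin{multline}
R+F_{0i}F_{0i}-\tfrac12F_{ij}F_{ij}+\tfrac12H_{0ij}H_{0ij}\\
-H_{123}^2+\xi(\alpha R+U^{ij}R_{0i0j}),
\end{multline}
with all components taken in that frame, meets the conditions of Result 2. It has three propagating NG modes at $\xi=0$.

\section{Conditions on Vector Dynamics}
\label{vectorsec}

For a single vector field we can dispense with \eqref{energy} and keep the massive mode. We allow $\ba^a$ to be timelike, spacelike or null, and we assume that the model is regular and that $V''(\ba^2)\neq0$.

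Let $\tilde A_a$ be the perturbation of the one-form $A_a$. It differs from $\varphi$ by a multiple of $h$, which does not affect $\sS$. Define
\begin{equation}
\begin{gathered}
F_{ab}=2\partial_{[a}\tilde A_{b]},\quad\mathcal E_b=\ba^aF_{ab},\quad\partial_\parallel=\ba^a\partial_a,\\
Y=\delta(A^2),\qquad\theta=\delta(\nabla_aA^a).
\end{gathered}
\end{equation}
Appendix \ref{vecapp} shows that the most general quadratic Lagrangian arising from \eqref{action} is
\begin{multline}
\label{Lvec}
L\simeq L_\sigma+2\beta\tilde A_a\ba_b\,\delta G^{ab}-\tfrac14c_1F_{ab}F^{ab}-\tfrac12c_2\mathcal E_a\mathcal E^a\\
+c_3\theta^2+Y\bigl(c_4\partial_\parallel\theta+c_5\partial_a\mathcal E^a+\nu\,\delta R\bigr)\\
+Y\bigl(c_6\Box+c_7\partial_\parallel^2-\tfrac12V''\bigr)Y ,
\end{multline}
with
\begin{equation}
\label{sbar}
\bar s^{ab}=\beta\bigl(\ba^a\ba^b-\tfrac14\eta^{ab}\ba^2\bigr).
\end{equation}
The pseudo-Maxwell kinetic terms are those multiplying $c_1$ and $c_2$.

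For a plane wave, set
\begin{equation}
\begin{gathered}
x=p^2,\quad y=\ba\cdot p,\quad\Delta=y^2-\ba^2x,\\
c=c_1+\ba^2c_2,\quad D=-\tfrac12V''-c_6x-c_7y^2 .
\end{gathered}
\end{equation}
We take $x$, $y$ and $\Delta$ to be non-zero, and use $\perp$ for the projection orthogonal to $p^a$ and $\ba^a$. The vector field is described by $\tilde A^\perp$, $Y$ and $e=\partial_a\mathcal E^a$. It couples to the metric through the independent quantities
\begin{equation}
g^\perp_a=(\delta G_{ab}\ba^b)^\perp,\quad\sR=\ba^a\ba^b\delta R_{ab},\quad\delta R .
\end{equation}
We also write $\sG=\sR-\frac12\ba^2\delta R$ and
\begin{equation}
\label{ddef}
d=\partial_\parallel\theta=e-\tfrac12xY-\sR .
\end{equation}
In these variables (see Appendix \ref{vecapp}), $L=L_\sigma+L_\perp+L_\parallel$ with
\begin{align}
L_\perp&=-\tfrac12(c_1x+c_2y^2)(\tilde A^\perp)^2+2\beta\,\tilde A^\perp\!\cdot g^\perp,\label{Lperp}\\
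L_\parallel&=\frac{e\,(ce-4\beta\sG)}{2\Delta}+\frac{c_3d^2}{y^2}\notag\\
&\qquad+Y(c_4d+c_5e+\nu\,\delta R)+DY^2.\label{Lpar}
\end{align}

Neither $L_\perp$ nor $L_\parallel$ involves the two ``tensor'' polarizations, for which $h_{ab}$ is trace-free and purely $\perp$. Those polarizations already determine $\sigma^{ab}$, as Appendix \ref{vecapp} shows. The model is therefore reducible, exactly or through first order, if and only if $L_\perp$ and $L_\parallel$ vanish on the induced field to the same accuracy.

\subsection{The Einstein limit}

Regularity requires $(c_1,c_2)\neq(0,0)$. On the induced field,
\begin{equation}
L_\perp=\frac{2\beta^2(g^\perp)^2}{c_1x+c_2y^2},
\end{equation}
so exact reducibility requires $\beta=0$. No regular vector model obeys \eqref{BKeq} exactly with $\bar s^{ab}\neq0$.

With $\beta=0$, regard $L_\parallel$ as a quadratic form in the four independent variables $(d,e,Y,\delta R)$. Its restriction to the two vector-field directions is non-degenerate by regularity. It therefore vanishes on the induced field exactly when its rank is two.

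If $\nu\neq0$, we may absorb every term multiplying $Y$ into $\delta R$. The rank is then two plus the number of non-zero coefficients among $c$ and $c_3$, so both must vanish. If $\nu=0$, the determinant in the variables $(d,e,Y)$ is
\begin{equation}
\frac{4cc_3D-cc_4^2y^2-2c_3c_5^2\Delta}{8y^2\Delta}.
\end{equation}
Since $V''\neq0$, this vanishes identically if and only if $cc_3=cc_4=c_3c_5=0$. Finally, when $c=c_3=0$, the determinant of the vector-field block is $-\frac14(c_4+c_5)^2$, which must be non-zero.

\medskip
\noindent\textbf{Result 3.} \textit{A regular vector model with $V''\neq0$ is reducible if and only if $\beta=0$ and it belongs to one of the classes}
\begin{equation}
\label{classes}
\begin{aligned}
\text{I:}&\quad c\neq0,\quad c_3=c_4=\nu=0;\\
\text{II:}&\quad c_3\neq0,\quad c=c_5=\nu=0;\\
\text{III:}&\quad c=c_3=0,\quad c_4+c_5\neq0 .
\end{aligned}
\end{equation}

Class I contains the regular pseudo-Maxwell models. Class II is the counterpart of the Einstein-aether theories with only twist and expansion couplings, which are known to admit the maximally sliced solutions of general relativity \cite{AFJW}.

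In all three classes the induced field has $\tilde A^\perp=Y=0$. The remaining equation is $e=0$ in class I, $d=0$ in class II, and $c_4d+c_5e+\nu\,\delta R=0$ in class III. Using \eqref{ddef}, we can summarize these as
\begin{equation}
e=\rho\,\sR+\lambda\,\delta R,
\end{equation}
where $(\rho,\lambda)$ is $(0,0)$, $(1,0)$ and $(c_4,-\nu)/(c_4+c_5)$, respectively.

\subsection{First-order Lorentz violation}

Now start from one of the classes \eqref{classes}, and let the coefficients change by $\xi\hat\beta$, $\xi\hat c_i$ and $\xi\hat\nu$. By \eqref{firstorder}, we need only evaluate the added terms on the induced field found above. Reducibility through first order is then equivalent to
\begin{equation}
\label{vecfirst}
\frac{e\,(\hat ce-4\hat\beta\sG)}{2\Delta}+\frac{\hat c_3(e-\sR)^2}{y^2}\equiv0 .
\end{equation}
We are interested in $\hat\beta\neq0$, since otherwise $\bar s^{ab}$ vanishes.

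If $\ba^2\neq0$, the ratio $\Delta/y^2$ is not constant, and the two terms must vanish separately. The first requires either $e\equiv0$ or $\hat ce\equiv4\hat\beta\sG$. In both cases $e-\sR$ is not identically zero, so the second requires $\hat c_3=0$.

If $\ba^2=0$, then $\Delta=y^2$ and $\sG=\sR$. For $\lambda\neq0$ the quantities $e$ and $\sR$ are independent, and \eqref{vecfirst} forces $\hat\beta=0$. For $\lambda=0$ it reduces to a single linear relation.

\medskip
\noindent\textbf{Result 4.} \textit{Consider a vector model that is regular at $\xi=0$ and has $V''\neq0$. If $\ba^2\neq0$, it is reducible through first order with $\bar s^{ab}\neq0$ if and only if $\hat\beta\neq0$, $\hat c_3=0$, and one of the following holds at $\xi=0$:}
\begin{enumerate}
\item[(a)] \textit{$\beta=c_3=c_4=\nu=0$;}
\item[(b)] \textit{$\beta=0$, the model is in class III with $\nu=\frac12\ba^2c_4\neq0$, and $\hat cc_4=4\hat\beta(c_4+c_5)$.}
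\end{enumerate}
\textit{If $\ba^2=0$, the conditions are instead that $\hat\beta\neq0$, that at $\xi=0$ the model has $\beta=\nu=0$ and belongs to one of the classes \eqref{classes}, and that}
\begin{equation}
\rho(\hat c\rho-4\hat\beta)+2\hat c_3(\rho-1)^2=0 .
\end{equation}

Case (b) needs a coupling of $A^2$ to $R$ that survives at $\xi=0$, so it lies outside the setting of \cite{Seifert}. Case (a) lies within it, and is the five-parameter family
\begin{multline}
\label{five}
-\tfrac14c_1F_{ab}F^{ab}-\tfrac12c_2A^aF_{ab}A_cF^{cb}-c_5A^aF_{ab}\nabla^bA^2\\
-c_6\nabla_aA^2\nabla^aA^2-c_7(A^a\nabla_aA^2)^2 .
\end{multline}
In the notation of \cite{Seifert}, its only constraints are $\fc_1+\fc_3=\fc_2=\fc_7=0$. The further pseudo-Maxwell constraints $\fc_4=-\frac12\fc_5=\fc_6$ and $\fc_8=0$ are not needed.

The reason for the discrepancy is easy to locate. In \cite{Seifert}, boundary conditions are used to eliminate the massive mode only for pseudo-Maxwell terms. However, whenever $c_3=c_4=0$, the divergence of the vector equation reads $\partial_\parallel(\delta L/\delta Y)=0$, where the variation is taken at fixed $F_{ab}$ and $h_{ab}$. The same use of boundary conditions is thus available for all of \eqref{five}.

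We can also give the terms that the formalism omits. For $c_3=c_4=0$ and any $\beta$ and $\nu$, completing the squares in \eqref{Lperp} and \eqref{Lpar} yields
\begin{multline}
\label{remainder}
(\sS-\sS_\sigma)[h,h]=\frac{2\beta^2(g^\perp)^2}{c_1x+c_2y^2}\\
-\frac{8D\beta^2\sG^2/\Delta+4c_5\beta\nu\,\sG\,\delta R+c\nu^2(\delta R)^2}{2\,(2cD-c_5^2\Delta)} .
\end{multline}
For the bumblebee model, in which only $c_1$ is non-zero, this becomes
\begin{equation}
\label{bbremainder}
\frac{2\beta^2\,\ba^b\ba_c\,\delta G_{ab}\,\delta G^{ac}}{c_1p^2}+\frac{\nu^2(\delta R)^2}{2V''} .
\end{equation}

\section{Discussion}
\label{discsec}

We have determined which tensor models lead to the effective equation of Bailey and Kosteleck\'y, provided that their light fields have positive kinetic and non-negative gradient energy. A local metric equation forces the vacuum value of the field to be parallel-transported along a preferred time direction. This in turn forces the NG modes to appear only through a Maxwell and a Kalb-Ramond field strength. The pseudo-Maxwell models of \cite{Seifert} are the case in which rotations remain unbroken.

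The classification shows that two features of the bumblebee model are unavoidable in this setting. One is the need for initial conditions, here the Gauss constraints associated with \eqref{Gauss}. The other is a mode of zero speed. Both appear in every reducible model that satisfies \eqref{energy}. A model in which all light fields have strictly positive energy always has nonlocal terms in its metric equation. We have not shown that these terms must be large: the bound \eqref{bound} is set by the stiffness of the NG modes, and it permits approximate agreement with \eqref{BKeq} when they are soft.

Equation \eqref{remainder} addresses the question, raised in \cite{Seifert}, of how small the curvature coupling must be. In the bumblebee model, the terms retained in \eqref{BKeq} are of order $\beta\ba^2p^2h^2$. Away from the light cone, the omitted terms \eqref{bbremainder} are negligible by comparison when $|\beta|\ll|c_1|$ and $\nu^2|p^2|\ll|\beta\ba^2V''|$. The first condition compares the coupling with the kinetic coefficient of the vector field, and smallness of $\bar s^{ab}$ does not imply it. Corrections of the same relative size appear in the post-Newtonian parameters found by Zhu and Li for a related bumblebee model \cite{ZhuLi}.

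Our results have definite limits. They concern the linearized equations of actions of the form \eqref{action}, and say nothing about nonlinear stability. Results 1 and 2 do not cover light fields with a degenerate or indefinite kinetic matrix, such as those of the minimal antisymmetric-tensor model \cite{ABK}. Classes II and III show that other mechanisms of reducibility exist once \eqref{energy} is dropped, and their classification for general tensors remains open. Results 3 and 4 exclude non-regular models and potentials with $V''=0$, such as the cubic potentials of \cite{BPW}.

\appendix

\section{Gauge-invariant quadratic Lagrangians}
\label{formapp}

We prove here, for completeness, the fact about differential forms that was used in Section \ref{tensorsec}. Let $m(p)$ be a bilinear form in an $r$-form and an $s$-form, with $r,s\geq0$, whose coefficients are homogeneous quadratic polynomials in $p$. Suppose that $m$ vanishes whenever either argument has the form $p\wedge\lambda$. We claim that $m$ is a constant bilinear form in the two field strengths. Applying this to each block of the matrix of $L'$, and symmetrizing, gives \eqref{MKR}.

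Regard $m$ as a polynomial in $p_a$ and in two sets of anticommuting variables $\psi_a$ and $\psi'_a$, of degrees $2$, $r$ and $s$ respectively. Define
\begin{equation}
\begin{aligned}
\iota&=p_a\frac{\partial}{\partial\psi_a}, & \varpi&=\psi_a\frac{\partial}{\partial p_a}, & T_+&=\psi_a\frac{\partial}{\partial\psi'_a},\\
\iota'&=p_a\frac{\partial}{\partial\psi'_a}, & \varpi'&=\psi'_a\frac{\partial}{\partial p_a}, & T_-&=\psi'_a\frac{\partial}{\partial\psi_a}.
\end{aligned}
\end{equation}
The hypothesis is $\iota m=\iota'm=0$, and the claim is that $m=\iota\iota'\chi$ for some $\chi$ independent of $p$. If $n_p$, $n_\psi$ and $n_{\psi'}$ count degrees, then
\begin{equation}
\begin{gathered}
\{\iota,\varpi\}=n_p+n_\psi,\qquad\{\iota',\varpi'\}=n_p+n_{\psi'},\\
\{\iota,\varpi'\}=T_-,\quad\{\iota',\varpi\}=T_+,\quad[\iota,T_+]=\iota' .
\end{gathered}
\end{equation}
For $m$ satisfying the hypothesis, these relations give $\iota T_+m=0$ and
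\begin{align}
\iota\iota'\varpi'\varpi\,m&=\iota\bigl[(1+s)\varpi-\varpi'T_+\bigr]m\notag\\
&=\bigl[(1+s)(2+r)-T_-T_+\bigr]m .\label{homotopy}
\end{align}
On the coefficient tensor of $m$, the operator $T_-T_+$ acts as $s$ times the identity plus $rs$ signed exchanges of two indices. Each exchange preserves the Euclidean norm of the tensor, so $\|T_-T_+\|\leq s(1+r)$. This is less than $(1+s)(2+r)$, and the operator in \eqref{homotopy} is therefore injective.

That operator maps the finite-dimensional space of admissible $m$ into the image of $\iota\iota'$, which lies in the same space. Being injective, it is onto. Every admissible $m$ thus has the form $\iota\iota'\chi$.

\section{Reduction of the vector Lagrangian}
\label{vecapp}

For a vector field, \eqref{action} contains the curvature terms $f_1(A^2)R$ and $f_2(A^2)A^aA^bR_{ab}$ and the eight kinetic terms listed in \cite{Seifert}. (The parity-odd kinetic terms are divergences at quadratic order.) Since $\nabla_aA_b$ vanishes in the background, the kinetic coefficients may be replaced by their vacuum values. We use
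\begin{gather}
\ba^b\delta(\nabla_aA_b)=\tfrac12\partial_aY,\notag\\
\ba^a\delta(\nabla_aA_b)=\mathcal E_b+\tfrac12\partial_bY,\notag\\
\nabla_aA_b\nabla^aA^b=\tfrac12F_{ab}F^{ab}+\nabla_aA_b\nabla^bA^a,\\
\nabla_aA_b\nabla^bA^a\simeq(\nabla_aA^a)^2-A^aA^bR_{ab},\notag
\end{gather}
together with the linearized Ricci identity
\begin{equation}
\label{Ricci}
\sR=\partial_a\mathcal E^a+\tfrac12\Box Y-\partial_\parallel\theta ,
\end{equation}
which is also the source of \eqref{ddef}. These identities reduce the kinetic terms, and the term $f_2'Y\sR$, to the $c_i$ terms of \eqref{Lvec} and a constant multiple of $A^aA^bR_{ab}$. Writing $A^aA^bR_{ab}=A_aA_bG^{ab}+\frac12A^2R$, we are left with
\begin{equation}
f(A^2)R+\beta A_aA_bG^{ab}
\end{equation}
for some function $f$ and constant $\beta$. The first term gives $L_{f\eta}+\nu Y\delta R$, with $\nu=f'(\ba^2)$. The second gives $2\beta\tilde A_a\ba_b\delta G^{ab}$, plus the quadratic part of $\beta\sqrt{-g}\,G^{ab}\ba_a\ba_b$.

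This last term is $-\beta$ times the derivative of the Einstein-Hilbert action under the constant shift $g_{ab}\to g_{ab}+\varepsilon\ba_a\ba_b$. Expanded about a constant metric $\bar g_{ab}$, that action is $L_\sigma$ with $\sigma_{ab}=\bar g_{ab}/\sqrt{-\bar g}$. Hence
\begin{equation}
\sigma^{ab}=f\eta^{ab}-\beta\bigl(\ba^a\ba^b-\tfrac12\ba^2\eta^{ab}\bigr),
\end{equation}
which gives \eqref{Lvec} and \eqref{sbar}.

For a plane wave, write $\tilde A_a=\tilde A^\perp_a+w\ba_a+zp_a$. Then $e=-\Delta w$, and $Y$ depends on $z$ through the term $2yz$, so $(e,Y)$ may replace $(w,z)$. In the quadratic form,
\begin{equation}
\begin{aligned}
F_{ab}F^{ab}&\to2x(\tilde A^\perp)^2-2\Delta w^2,\\
\mathcal E_a\mathcal E^a&\to y^2(\tilde A^\perp)^2-\ba^2\Delta w^2,\\
\theta^2&\to d^2/y^2,\\
\tilde A_a\ba_b\delta G^{ab}&\to\tilde A^\perp\!\cdot g^\perp+w\sG .
\end{aligned}
\end{equation}
These give \eqref{Lperp} and \eqref{Lpar}. For $x\neq0$, $\delta G_{ab}$ is an arbitrary symmetric tensor transverse to $p^a$. Its six components may be taken to be the two tensor polarizations, the two components of $g^\perp$, $\sR$ and $\delta R$, which are therefore independent.

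Finally, suppose that $\sS-\sS_\sigma=\sS_{\sigma'}$, either exactly or at one order in $\xi$. By uniqueness, $\sigma'$ is invariant under the Lorentz transformations that fix $\ba^a$, so $\sigma'^{ab}=\gamma_1\eta^{ab}+\gamma_2\ba^a\ba^b$. On the tensor polarizations,
\begin{equation}
L_{\sigma'}\to-\tfrac14(\gamma_1x-\gamma_2\Delta)\,h_{ab}h^{ab}.
\end{equation}
Since $\sS-\sS_\sigma$ vanishes on these polarizations for all generic $p$, we must have $\gamma_1=\gamma_2=0$.

\end{document}
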